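\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\subsetsim}{\mathrel{\substack{\textstyle\subset\\[-0.6ex]\textstyle\sim\\[-0.4ex]}}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ttw}{tree-tw}
\DeclareMathOperator{\twtw}{(\tw\boxtimes\tw)}
\DeclareMathOperator{\TwIntTw}{(\tw\cap\tw)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
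\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{open}[equation]{Open Problem}

\begin{document}

\title{\bf Product Structure from Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $K_t$-minor-free graph can be partitioned into two induced subgraphs of treewidth $O(t^2\log^2 t)$. This is a near-optimal form of the low-treewidth colouring theorem of DeVos et al., and its proof does not use the Graph Minor Structure Theorem. It follows that every $K_t$-minor-free graph is contained in the strong product of two graphs of treewidth $O(t\log^{3/2}t)$, has a pair of $O(t^2\log^2t)$-orthogonal tree-decompositions, and has a tree-decomposition whose bags have treewidth $O(t^2\log^2t)$. Each of these bounds is tight up to its logarithmic factor.

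These results come from a theorem about arbitrary graphs. Suppose that for every vertex-weighting, a graph $G$ has a nested sequence of balanced separators, two random members of which share at most $k$ vertices on average. We show that $G$ can be partitioned into two induced subgraphs of treewidth $O(k)$. This applies beyond minor-closed classes, for example to intersection graphs of discs with bounded ply.
\end{abstract}

\section{Introduction}
\label{Introduction}

Graphs with an excluded minor behave like 2-dimensional objects. This paper shows that, in the following four senses, this behaviour is a consequence of a separator theorem:
\begin{itemize}
\item they can be partitioned into two graphs of small treewidth;
\item they are contained in the strong product of two graphs of small treewidth;
\item they have two tree-decompositions that are nearly orthogonal; and
\item they have a tree-decomposition whose bags have small treewidth.
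\end{itemize}
The first property was discovered by DeVos et al.~\cite{DDOSRSV04}, and the other three are the subject of a paper by Liu, Norin and Wood~\cite{LNW}. For each property, we determine the dependence on the order of the excluded complete minor up to a polylogarithmic factor.

\subsection{Low-Treewidth Colourings}

DeVos et al.~\cite{DDOSRSV04} proved that every $K_t$-minor-free graph has a partition into $\ell$ sets, the deletion of any one of which leaves a graph of treewidth bounded in terms of $t$ and $\ell$. This extends the layering technique of Baker~\cite{Baker94} from planar graphs to all proper minor-closed classes. Further proofs appear in \cite{DHK05,DJMMUW20}. To our knowledge, every previous proof depends on the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS-XVI}. Gorsky, Seweryn and Wiederrecht~\cite{GSW} proved that theorem with parameters $O(t^{115})$, so this route now gives polynomial bounds, of very large degree. We obtain the correct exponent.

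\begin{thm}
\label{MinorColouring}
Every $K_t$-minor-free graph $G$ has a partition $\{V_1,V_2\}$ such that $G[V_1]$ and $G[V_2]$ have treewidth $O(t^2\log^2t)$. More generally, for every integer $\ell\geq2$, there is a partition $\{V_1,\dots,V_\ell\}$ of $G$ such that $\tw(G-V_i)\in O(\ell^{20}t^2\log^2t)$ for each $i$.
\end{thm}

Throughout, $t\geq 4$ and the constants hidden by $O(\cdot)$ are absolute. Treewidth $\Omega(t^2)$ is necessary in Theorem~\ref{MinorColouring} (see Proposition~\ref{Lower}). We have not optimised the dependence on $\ell$, which is known to be linear when $t$ is fixed~\cite{DHK05}.

\subsection{Products and Tree-Decompositions}

The \defn{strong product} $A\boxtimes B$ has vertex-set $V(A)\times V(B)$, and two distinct vertices are adjacent when they are equal or adjacent in each coordinate. We write $G\subsetsim H$, and say that $G$ is \defn{contained} in $H$, if $H$ has a subgraph isomorphic to $G$. Liu, Norin and Wood~\cite{LNW} studied the following parameters:
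\begin{itemize}
\item \defn{$\twtw(G)$} is the least $k$ such that $G\subsetsim H_1\boxtimes H_2$ with $\tw(H_1),\tw(H_2)\leq k$;
\item \defn{$\TwIntTw(G)$} is the least $k$ such that $G$ has two tree-decompositions that are \defn{$k$-orthogonal}, meaning that a bag of one and a bag of the other always share at most $k$ vertices;
\item \defn{$\ttw(G)$} is the least $k$ such that $G$ has a tree-decomposition in which every bag induces a subgraph of treewidth at most $k$.
\end{itemize}
All three are bounded on $K_t$-minor-free graphs (see \cite{LNW,DJMNW18}). Liu, Norin and Wood constructed $K_t$-minor-free graphs with $\twtw(G)\geq t-5$. We show that this lower bound is nearly the truth.

\begin{thm}
\label{Product}
Every $K_t$-minor-free graph is contained in $H_1\boxtimes H_2$ for some graphs $H_1$ and $H_2$ of treewidth $O(t\log^{3/2}t)$.
\end{thm}

They closed their paper by asking for a proof that $K_t$-minor-free graphs have bounded tree-treewidth that avoids the Graph Minor Structure Theorem, and by asking whether their lower bound of $\Omega(t^2)$ is tight. Hendrey and Wood~\cite{HW25} have since shown that a polynomial bound is achieved by some tree-decomposition of minimum width. The next result gives a proof of the requested kind, and answers the second question up to a factor of $\log^2t$.

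\begin{thm}
\label{Orthogonal}
For every $K_t$-minor-free graph $G$,
\[\ttw(G)<\TwIntTw(G)\in O(t^2\log^2t).\]
\end{thm}

Using a result of Illingworth, Scott and Wood~\cite{ISW}, it is shown in \cite[Section~3.2]{LNW} that every $K_t$-minor-free graph $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$, where $\tw(H_i)\leq t-2$ and $c=\TwIntTw(G)$. Thus Theorem~\ref{Orthogonal} implies:

\begin{cor}
Every $K_t$-minor-free graph is contained in $H_1\boxtimes H_2\boxtimes K_c$, where $\tw(H_1),\tw(H_2)\leq t-2$ and $c\in O(t^2\log^2t)$.
\end{cor}

\subsection{Sweeps}

Theorem~\ref{MinorColouring} uses only one property of $K_t$-minor-free graphs, which we now describe. A \defn{separation} of a graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. A \defn{sweep} of $G$ is a sequence of separations $(A_1,B_1),\dots,(A_p,B_p)$ with $A_1\subseteq\dots\subseteq A_p$ and $B_1\supseteq\dots\supseteq B_p$. With $S_i:=A_i\cap B_i$, the \defn{energy} of the sweep is
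\[\frac1{p^2}\sum_{i=1}^p\sum_{j=1}^p|S_i\cap S_j|,\]
the expected number of vertices shared by two random separators. For example, the rows of an $n\times n$ grid give a sweep of energy 1.

For $w:V(G)\to\RR_{\geq0}$, a sweep is \defn{$w$-balanced} if each $A_i$ and each $B_i$ has at least one tenth of the total weight. The \defn{sweep-number} of $G$, denoted by \defn{$\sw(G)$}, is the least integer $k\geq1$ such that for every $w$ there is a $w$-balanced sweep of energy at most $k$. By Cauchy--Schwarz, such a sweep of an $n$-vertex graph includes a separator of order at most $\sqrt{kn}$. So bounded sweep-number is a strong form of the property of having $O(\sqrt n)$ separators. The following is our main theorem.

\begin{thm}
\label{Main}
There is an absolute constant $c$ such that for every integer $\ell\geq2$, every graph $G$ has a partition $\{V_1,\dots,V_\ell\}$ with $\tw(G-V_i)\leq c\,\ell^{20}\sw(G)$ for each $i$.
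\end{thm}

Known techniques show that $K_t$-minor-free graphs have sweep-number $O(t^2\log^2t)$ (see Lemma~\ref{MinorSweep}). So Theorem~\ref{Main} implies Theorem~\ref{MinorColouring}. It also applies where no minor is excluded. A family of discs in the plane has \defn{ply} at most $k$ if no point lies in more than $k$ of the discs. Intersection graphs of such families contain arbitrarily large complete minors already for $k=4$, but they have sweep-number $O(k)$ (see Lemma~\ref{DiscSweep}).

\begin{cor}
The intersection graph of any finite family of closed discs with ply at most $k$ has a partition into two induced subgraphs of treewidth $O(k)$.
\end{cor}

Here is the intuition behind Theorem~\ref{Main} for two colours. Draw one system of cuts to decompose the red graph and a second to decompose the blue graph. A cut of the first system costs nothing where it is coloured blue, and vice versa. So only the crossings of the two systems have to be placed in bags, and small energy means that crossings are rare. The difficulty is that the cuts, once coloured, must themselves be decomposed at every finer scale, and losses must not accumulate over the scales. We therefore fix only the crossings, and magnify the rest of the graph by the reciprocal of the distance to them. After magnification, every small region avoids one of the two systems. Sweeps then reduce the area of small regions to its original value, and the process repeats.

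Energy is a form of vertex extremal length~\cite{Schramm93}, and its use for graphs with an excluded minor goes back to Biswal, Lee and Rao~\cite{BLR10}. The magnification imitates the quasihyperbolic metric~\cite{GP76}, and the light frames defined below are loosely modelled on the Lipschitz light maps of Cheeger and Kleiner~\cite{CK13}.

Section~\ref{Basics} gives definitions and two lemmas about sweeps. Section~\ref{UpperBounds} proves Theorem~\ref{Main} and then its applications. Section~\ref{LowerBounds} discusses tightness and open problems.

\section{Basics}
\label{Basics}

\subsection{Definitions}

Graphs are finite and simple. A \defn{partition} of a graph $G$ is a partition of $V(G)$, where empty parts are allowed. A non-empty set $S\subseteq V(G)$ is \defn{connected} if $G[S]$ is connected, and the \defn{components} of a set are its maximal connected subsets. Let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]:=S\cup N(S)$.

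A \defn{tree-decomposition} of $G$ is a family of \defn{bags} $(B_x\subseteq V(G):x\in V(T))$ indexed by a tree $T$, such that each edge has both ends in some bag, and the bags containing any given vertex are indexed by a non-empty subtree of $T$. It is a \defn{path-decomposition} if $T$ is a path. The \defn{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size at most $k+1$.

For a real function $\rho$ and a set $S$ in its domain, let $\rho(S):=\sum_{v\in S}\rho(v)$ and $\rho^2(S):=\sum_{v\in S}\rho(v)^2$. The norm $\|\cdot\|$ is always the maximum norm. For a map $\Phi$ into $\RR^d$, the \defn{oscillation} $\osc(\Phi,S)$ is the maximum of $\|\Phi(u)-\Phi(v)\|$ over $u,v\in S$, or 0 if $S=\emptyset$. For $\rho\geq0$, we say that $\Phi$ is \defn{$\rho$-Lipschitz} if
\[\|\Phi(u)-\Phi(v)\|\leq\rho(u)+\rho(v)\]
for every edge $uv$ with both ends in the domain of $\Phi$. Maxima and minima of real $\rho$-Lipschitz functions are $\rho$-Lipschitz.

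We use the Hardy--Littlewood maximal inequality in the following form. It is immediate from the Vitali $5r$-covering lemma.

\begin{lem}
\label{Maximal}
Let $\mu$ be a finitely supported measure on $\RR^2$ and let $\lambda>0$. The set of points $z$ such that $\mu(\{y:\|y-z\|\leq r\})>\lambda r^2$ for some $r>0$ has Lebesgue measure at most $100\mu(\RR^2)/\lambda$.
\end{lem}

\subsection{Elementary Properties of Sweeps}

An \defn{interval model} of $G$ assigns a non-empty closed interval $I_v\subseteq[0,1]$ to each vertex $v$, so that $I_u\cap I_v\neq\emptyset$ for each edge $uv$. Its \defn{energy} is $\sum_v|I_v|^2$, where $|I_v|$ is the length of $I_v$. It is \defn{$w$-balanced} if both $\{v:0\in I_v\}$ and $\{v:1\in I_v\}$ have at least one tenth of the total weight.

\begin{lem}
\label{Intervals}
If $G$ has a $w$-balanced sweep of energy $k$, then $G$ has a $w$-balanced interval model of energy $k$. If $G$ has a $w$-balanced interval model of energy $k$, then $G$ has a $w$-balanced sweep of energy at most $k+1$.
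\end{lem}

\begin{proof}
Given a sweep of length $p$, let $a_v:=|\{i:v\notin A_i\}|$ and $b_v:=|\{i:v\notin B_i\}|$, and let $I_v:=[a_v/p,\,1-b_v/p]$. If $u$ and $v$ are equal or adjacent then $a_u+b_v\leq p$, so this is an interval model. The energy is unchanged, since $|I_v|$ is the fraction of the separators $S_i$ that contain $v$. The model is $w$-balanced, since $0\in I_v$ for $v\in A_1$ and $1\in I_v$ for $v\in B_p$.

Given an interval model, let $A_i:=\{v:\min I_v\leq i/p\}$ and $B_i:=\{v:\max I_v\geq i/p\}$ for $i\in\{1,\dots,p\}$. This is a $w$-balanced sweep, and each vertex $v$ lies in at most $p|I_v|+1$ of its separators. The result follows by taking $p$ large.
\end{proof}

The next lemma breaks a weighted graph into small pieces, using a thick separator that itself has small weight.

\begin{lem}
\label{Shatter}
Let $k:=\sw(G)$, let $\eta\in(0,1]$, and let $M:=k(10/\eta)^9$. For any $w:V(G)\to[0,1]$ with total weight at most $M$, there exist $\rho:V(G)\to\RR_{\geq0}$ and a $\rho$-Lipschitz function $g:V(G)\to[0,1]$ such that:
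\begin{enumerate}[(a)]
\item $\rho^2(V(G))\leq\eta M$, and
\item $w(S)\leq\eta M$ for every connected set $S$ with $\osc(g,S)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta:=\eta^3/40$. Start with $g\equiv1$ and $\rho\equiv0$, and repeat the following step while some component $C$ of $\{v:g(v)>0\}$ has $w(C)>\eta M$.

By Lemma~\ref{Intervals}, $G$ has an interval model of energy at most $k$ that is balanced for the weighting equal to $w$ on $C$ and to 0 elsewhere. For $\theta\in(0,1)$, let $g_\theta(v):=\min\{1,\dist(\theta,I_v)/\delta\}$. This function is Lipschitz with respect to $v\mapsto|I_v|/\delta$. If $\theta$ is uniformly random, then by Cauchy--Schwarz the expected value of $w(\{v:g_\theta(v)<1\})$ is at most
\[\sum_vw(v)(|I_v|+2\delta)\leq\sqrt{kM}+2\delta M\leq\eta^3M/10.\]
Fix $\theta$ achieving this bound. Replace $g$ by $\min\{g,g_\theta\}$, and replace each $\rho(v)$ by $\max\{\rho(v),|I_v|/\delta\}$.

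On a connected set where $g_\theta>0$, the intervals all lie on the same side of $\theta$. So they all avoid 0 or all avoid 1. Hence each new component inside $C$ has weight at most $\frac9{10}w(C)$, and the sum of the squared weights of the components drops by at least $\eta^2M^2/10$. Thus there are at most $10/\eta^2$ steps.

At the end, $\rho^2(V(G))\leq10k/(\eta\delta)^2\leq\eta M$, and $\{v:g(v)<1\}$ has weight at most $\eta M$. If $\osc(g,S)<1$, then $g<1$ throughout $S$ or $g>0$ throughout $S$. In either case (b) follows.
\end{proof}

\section{Upper Bounds}
\label{UpperBounds}

Sections~\ref{Frames}--\ref{Colouring} prove Theorem~\ref{Main}. The remaining two subsections give the applications.

\subsection{Frames}
\label{Frames}

Fix an integer $\ell\geq2$ and a graph $G$ with non-empty vertex-set $V$. Let $k:=\sw(G)$. Define the absolute constants
\[R:=100,\qquad\nu:=15^{123},\qquad c_0:=10^6\nu^4,\]
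and let
\[L:=1000\ell,\qquad\eta:=\frac1{500R^2c_0L^2},\qquad M:=k(10/\eta)^9,\qquad K:=500R^2\eta M.\]
Then $K\geq1$ and $M=c_0L^2K\in O(\ell^{18}k)$ and $L\geq20R$.

A \defn{$d$-frame} (where $d\geq2$) is a triple $(Z,\sigma,\Phi)$ consisting of a set $Z\subseteq V$, a function $\sigma:V\setminus Z\to(0,1]$, and a $\sigma$-Lipschitz map $\Phi:V\setminus Z\to\RR^d$. Think of $\sigma(v)$ as the size of $v$ at the current scale, and of $Z$ as the vertices that have grown too large and have been set aside. Note that $\Phi$ changes by at most 2 along each edge of $G-Z$. The following definitions refer to a given frame.
\begin{itemize}
\item The \defn{area} of $S\subseteq V\setminus Z$ is $\sigma^2(S)+|N(S)\cap Z|$.
\item For $S\subseteq V\setminus Z$, let \defn{$S^*$} be the union of all connected sets $C\subseteq V\setminus Z$ that intersect $S$ and satisfy $\osc(\Phi,C)\leq28$.
\item An \defn{$s$-cell} is a connected subset of $V\setminus Z$ on which the first coordinate of $\Phi$ has oscillation at most $s$.
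\item An \defn{$s$-band} is a subset of an $s$-cell on which the second coordinate of $\Phi$ has oscillation at most $s$. A band need not be connected.
\end{itemize}
A \defn{light frame} is a 123-frame in which every connected set $S\subseteq V\setminus Z$ with $\osc(\Phi,S)\leq R$ has area at most $K$.

The proof alternates between two operations. The first turns a light frame into a 2-frame at a finer scale. The second turns this 2-frame back into a light frame.

\subsection{Magnification}

\begin{lem}
\label{Magnify}
For every light frame $(Z,\sigma,\Phi)$, there is a 2-frame $(Y,\tau,\Psi)$ with $Y\supseteq Z$ and $\tau\geq2\sigma$ on $V\setminus Y$, such that:
\begin{enumerate}[(a)]
\item $|S\cap Y|\leq c_0L^2\sigma^2(S^*)$ for every $S\subseteq V\setminus Z$, where $S^*$ refers to $(Z,\sigma,\Phi)$;
\item every $2L$-cell $X$ of $(Y,\tau,\Psi)$ satisfies $\osc(\Phi,X)\leq4$ and $|N(X)\cap Y|\leq M$;
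\item every $2L$-band of $(Y,\tau,\Psi)$ has area at most $M$ in $(Y,\tau,\Psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda:=8L$. For $q\in\ZZ^{123}$, a \defn{patch} with centre $q$ is a component $C$ of $\{v\in V\setminus Z:\|\Phi(v)-q\|\leq7\}$. Write $d_C(v):=\|\Phi(v)-q\|$. Patches with different centres are regarded as distinct. Each patch has $\Phi$-oscillation at most 14, and each vertex of $V\setminus Z$ lies in at least one and at most $\nu$ patches.

\medskip\noindent\textbf{Choosing two systems of cuts.}
We choose two radii $\alpha_C,\beta_C\in[1,2]$ for each patch $C$. Say $(\alpha,\beta)$ is \defn{bad} for an ordered pair $(C,D)$ of (possibly equal) patches if for some $r>0$,
\[\sigma^2\big(\{v\in C\cap D:\ |d_C(v)-\alpha|\leq r,\ |d_D(v)-\beta|\leq r\}\big)>600\nu^2Kr^2.\]
By Lemma~\ref{Maximal}, these points form a set of measure at most $\sigma^2(C\cap D)/(6\nu^2K)$. Let $p_{C,D}(\alpha)$ be the measure of the set of $\beta\in[1,2]$ such that $(\alpha,\beta)$ is bad for $(C,D)$.

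Consider a patch $C$. Choose $\alpha_C\in[1,2]$ uniformly at random, and let
\[W_C:=\{v\in C:|d_C(v)-\alpha_C|\leq\Lambda\sigma(v)\}.\]
The mean of $\sum_Dp_{C,D}(\alpha_C)$ is at most $\sigma^2(C)/(6\nu K)$, and the mean of $\sigma(W_C)$ is at most $2\Lambda\sigma^2(C)$. By Markov's inequality, we may fix $\alpha_C$ so that
\begin{equation}
\label{Alpha}
\sum_Dp_{C,D}(\alpha_C)\leq\frac{\sigma^2(C)}{2\nu K}\qquad\text{and}\qquad\sigma(W_C)\leq6\Lambda\sigma^2(C).
\end{equation}
Do this for every patch, and let $W:=\bigcup_CW_C$.

Now consider a patch $D$. Choose $\beta_D\in[1,2]$ uniformly at random, and let
\[U_D:=\{v\in W\cap D:|d_D(v)-\beta_D|\leq\Lambda\sigma(v)\}.\]
The union of the patches that intersect $D$ is connected with $\Phi$-oscillation at most 42, so it has area at most $K$. Thus the sum of $\sigma^2(C)$ over these patches $C$ is at most $\nu K$. By \eqref{Alpha}, the probability that $(\alpha_C,\beta_D)$ is bad for $(C,D)$ for some $C$ is at most $\frac12$. The mean of $|U_D|$ is at most $2\Lambda\sigma(W\cap D)$. So we may fix $\beta_D$ such that
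\begin{equation}
\label{Beta}
(\alpha_C,\beta_D)\text{ is bad for no pair }(C,D),\qquad\text{and}\qquad|U_D|\leq6\Lambda\sigma(W\cap D).
\end{equation}

\medskip\noindent\textbf{The new frame.}
For $v\in V\setminus Z$, define
\[f_1(v):=\min\Big\{1,\min_{C\ni v}|d_C(v)-\alpha_C|\Big\},\qquad f_2(v):=\min\Big\{1,\min_{C\ni v}|d_C(v)-\beta_C|\Big\},\]
and $F(v):=\max\{f_1(v),f_2(v)\}$. If $f_i(v)<1$ and the minimum is attained by $C$, then $d_C(v)<3$, so every neighbour of $v$ in $V\setminus Z$ also lies in $C$. It follows that $f_1$, $f_2$ and $F$ are $\sigma$-Lipschitz. Let
\[Y:=Z\cup\{v\in V\setminus Z:F(v)\leq\Lambda\sigma(v)\}.\]
On $V\setminus Y$, define
\[\tau:=\frac{\Lambda\sigma}F\qquad\text{and}\qquad\Psi:=2L\Big(\frac{f_1-f_2}F,\ \ln F\Big).\]
Then $2\sigma\leq\tau\leq1$. We now check that $\Psi$ is $\tau$-Lipschitz. Let $uv$ be an edge of $G-Y$ with $F(u)\geq F(v)$, and let $\varepsilon:=(\tau(u)+\tau(v))/\Lambda\leq\frac12$. Then $\sigma(u)+\sigma(v)\leq\varepsilon F(u)$. So for $i\in\{1,2\}$,
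\[\Big|\frac{f_i(u)}{F(u)}-\frac{f_i(v)}{F(v)}\Big|\leq\frac{|f_i(u)-f_i(v)|}{F(u)}+\frac{f_i(v)}{F(v)}\cdot\frac{F(u)-F(v)}{F(u)}\leq2\varepsilon.\]
Also $0\leq\ln F(u)-\ln F(v)\leq-\ln(1-\varepsilon)\leq2\varepsilon$. Hence $\|\Psi(u)-\Psi(v)\|\leq8L\varepsilon=\tau(u)+\tau(v)$, and $(Y,\tau,\Psi)$ is a 2-frame.

\medskip\noindent\textbf{Proof of (a).}
Let $S_1$ be the union of the patches intersecting $S$, and let $S_2$ be the union of the patches intersecting $S_1$. So $S\subseteq S_1\subseteq S_2\subseteq S^*$. Each $v\in S\cap Y$ satisfies $\Lambda\sigma(v)\geq1$, or lies in $U_D$ for some patch $D$. By \eqref{Beta} and then \eqref{Alpha},
\begin{equation}
\label{Count}
|S\cap Y|\leq\Lambda^2\sigma^2(S)+6\Lambda\nu\,\sigma(W\cap S_1)\leq\Lambda^2\sigma^2(S)+36\Lambda^2\nu^2\sigma^2(S_2)\leq37\Lambda^2\nu^2\sigma^2(S^*).
\end{equation}

\medskip\noindent\textbf{Proof of (b).}
The first coordinate of $\Psi$ is at least $-L$ throughout $X$, or at most $L$ throughout $X$. In the first case, $f_1\geq F/2>\sigma$ on $X$. In the second case, $f_2\geq F/2>\sigma$ on $X$. Assume the first case; the second is the same with $\beta$ in place of $\alpha$.

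Pick $x\in X$ and a patch $C\ni x$ with $d_C(x)\leq\frac12$. Suppose that $uv$ is an edge of $G[X]$ with $u\in C$ and $d_C(u)<\alpha_C$. Then $v\in C$. If $d_C(v)\geq\alpha_C$, then
\[\sigma(u)+\sigma(v)\geq d_C(v)-d_C(u)\geq f_1(u)+f_1(v)>\sigma(u)+\sigma(v),\]
which is impossible. Since $X$ is connected, $d_C<\alpha_C\leq2$ throughout $X$. Thus $\osc(\Phi,X)\leq4$.

By lightness, $|N(X)\cap Z|\leq K$. For $S:=N[X]\setminus Z$, the set $S^*$ is connected with $\Phi$-oscillation at most $8+56\leq R$, so $\sigma^2(S^*)\leq K$. By \eqref{Count},
\begin{equation}
\label{Neighbours}
|N(X)\cap Y|\leq K+37\Lambda^2\nu^2K\leq M/2.
\end{equation}

\medskip\noindent\textbf{Proof of (c).}
Let $T$ be a non-empty $2L$-band, contained in a $2L$-cell $X$. Let $r\leq1$ be the maximum of $F$ on $T$. By the definition of $\Psi$, we have $F\geq r/e$ on $T$. We claim that $\sigma^2(T)\leq600\nu^4Kr^2$. If $r=1$, this follows from (b) and lightness. Now assume that $r<1$. Then each $v\in T$ lies in patches $C$ and $D$ with $|d_C(v)-\alpha_C|\leq r$ and $|d_D(v)-\beta_D|\leq r$. Since $d_C(v),d_D(v)<3$, and since $X$ is connected with $\osc(\Phi,X)\leq4$, both $C$ and $D$ contain $X$. So at most $\nu^2$ pairs $(C,D)$ arise, and the claim follows from \eqref{Beta}. Therefore
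\[\tau^2(T)\leq(e\Lambda/r)^2\sigma^2(T)\leq600e^2\nu^4\Lambda^2K\leq M/2.\]
Since $N(T)\cap Y\subseteq N(X)\cap Y$, part (c) now follows from \eqref{Neighbours}.
\end{proof}

\subsection{Restoring Lightness}

Magnification raises the bound on area from $K$ to $M$. The next lemma lowers it to $K$ again. It is the only place where the sweep-number is used.

\begin{lem}
\label{Restore}
Let $(Y,\tau,\Psi)$ be a 2-frame in which every $2L$-band has area at most $M$. Then there is a light frame $(Z,\sigma,\Phi)$ with $Z\supseteq Y$, such that:
\begin{enumerate}[(a)]
\item on $V\setminus Z$, we have $\sigma\geq\tau$, and the first two coordinates of $\Phi$ are given by $\Psi$;
\item $\sigma^2(T\setminus Z)+|T\cap Z|\leq2M$ for every $L$-band $T$ of $(Y,\tau,\Psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, cells and bands refer to $(Y,\tau,\Psi)$. For each $2L$-band $T$, define a weighting $w_T$ equal to $\tau^2$ on $T$, to 1 on $N(T)\cap Y$, and to 0 elsewhere. Apply Lemma~\ref{Shatter} to $w_T$, and multiply the resulting functions by $2R$. We obtain a $\rho_T$-Lipschitz function $g_T:V\to[0,2R]$ such that
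\begin{equation}
\label{Shattered}
\rho_T^2(V)\leq4R^2\eta M,\quad\text{and}\quad w_T(S)\leq\eta M\text{ for each connected $S$ with }\osc(g_T,S)<2R.
\end{equation}

For $q\in\ZZ^2$, a \defn{tile} with centre $q$ is a component $C$ of $\{v\in V\setminus Y:\|\Psi(v)-Rq\|\leq5R\}$. Write $e_C(v):=\|\Psi(v)-Rq\|$. The \defn{type} of $C$ is the residue of $q$ in $(\ZZ/11\ZZ)^2$. There are 121 types, and tiles of the same type are pairwise disjoint. Each tile has $\Psi$-oscillation at most $10R\leq L/2$, so it is a $2L$-band.

For each tile $C$, let $T(C)$ be a $2L$-band $T\supseteq C$ that minimises $\rho_T^2(C)$. For $v\in V\setminus Y$, define
\[\rho(v):=\max_{C\ni v}\rho_{T(C)}(v),\qquad h_C(v):=\begin{cases}\min\big\{g_{T(C)}(v),\,\max\{0,4R-e_C(v)\}\big\}&\text{if }v\in C,\\0&\text{otherwise.}\end{cases}\]
If an edge of $G-Y$ has exactly one end $v$ in $C$, then $e_C(v)>5R-2$, so $h_C$ vanishes at both ends. Hence $h_C$ is $\max\{\tau,\rho\}$-Lipschitz. Let
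\[Z:=Y\cup\{v\in V\setminus Y:\rho(v)>1\}.\]
On $V\setminus Z$, let $\sigma:=\max\{\tau,\rho\}$, and let $\Phi$ consist of $\Psi$ followed by one coordinate for each type, namely the maximum of $h_C$ over the tiles $C$ of that type (or 0 if there are none). Then $(Z,\sigma,\Phi)$ is a 123-frame satisfying (a).

Let $T$ be a non-empty $L$-band, contained in an $L$-cell $X$. Let $T'$ be the union of the tiles that intersect $T$. Then $X\cup T'$ is a $2L$-cell, and $T'$ is a $2L$-band. Summing over the tiles that intersect $T$, and using the choice of $T(C)$,
\begin{equation}
\label{Added}
\rho^2(T)\leq\sum_C\rho^2_{T(C)}(C)\leq\sum_C\rho^2_{T'}(C)\leq121\rho^2_{T'}(V)\leq484R^2\eta M.
\end{equation}
So $\sigma^2(T\setminus Z)+|T\cap Z|\leq\tau^2(T)+\rho^2(T)\leq M+K\leq2M$, which proves (b).

It remains to prove lightness. Let $S\subseteq V\setminus Z$ be connected with $\osc(\Phi,S)\leq R$. Its area in the new frame is at most
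\begin{equation}
\label{ThreeTerms}
\tau^2(S)+|N(S)\cap Y|+\rho^2(N[S]\setminus Y).
\end{equation}
Since $N[S]\setminus Y$ is connected with $\Psi$-oscillation at most $R+4$, it is an $L$-band, and \eqref{Added} bounds the last term.

There is a tile $C\supseteq S$ with $e_C\leq2R$ on $S$. Let $T:=T(C)$. On $S$, the coordinate of $\Phi$ given by the type of $C$ equals $h_C$, which equals $g_T$. So $\osc(g_T,S)\leq R$. Also $\rho_T\leq\rho\leq1$ on $S$. Let $S'$ consist of $S$ and the vertices $y\in N(S)\cap Y$ with $\rho_T(y)\leq1$. Then $S'$ is connected, and $\osc(g_T,S')\leq R+4<2R$. By \eqref{Shattered},
\[\tau^2(S)+|N(S)\cap Y|\leq w_T(S')+\rho_T^2(V)\leq\eta M+4R^2\eta M.\]
Thus \eqref{ThreeTerms} is at most $500R^2\eta M=K$, as required.
\end{proof}

\subsection{The Colouring}
\label{Colouring}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\FF_0=(Z_0,\sigma_0,\Phi_0)$ be the 123-frame with $Z_0=\emptyset$ and $\sigma_0\equiv1/|V|$ and $\Phi_0\equiv0$. It is light, since $\sigma_0^2(V)\leq1$. Given a light frame $\FF_j=(Z_j,\sigma_j,\Phi_j)$, apply Lemma~\ref{Magnify} to obtain a 2-frame $\GG_j=(Y_j,\tau_j,\Psi_j)$. Then apply Lemma~\ref{Restore} to $\GG_j$ to obtain a light frame $\FF_{j+1}$. So
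\[Z_0\subseteq Y_0\subseteq Z_1\subseteq Y_1\subseteq\cdots.\]
Since $2^{j+1}/|V|\leq\tau_j\leq1$ on $V\setminus Y_j$, we have $Y_J=V$ for some $J$. By Lemma~\ref{Magnify}(a), $|Y_0|\leq c_0L^2\leq M$.

Write $\Psi_j=(a_j,b_j)$. Colour $Y_0$ arbitrarily with colours in $\ZZ/\ell\ZZ$, and give each vertex $v\in Y_{j+1}\setminus Y_j$ the colour
\[\floor{a_j(v)/10}\bmod\ell.\]
Let $H$ be obtained from $G$ by deleting any one colour class. We show that $\tw(H)<3c_0L^2M$, which suffices since $L^2M\in O(\ell^{20}k)$.

A \defn{$j$-piece} is a component $X$ of $V(H)\setminus Y_j$. Let $\partial X:=N(X)\cap V(H)$, which is a subset of $Y_j$. We prove the following by downward induction on $j$:
\begin{itemize}
\item[($\star$)] Every $j$-piece $X$ is an $L$-cell of $\GG_j$. Moreover, $H[X\cup\partial X]$ has a tree-decomposition with bags of size at most $3c_0L^2M$, one of which contains $\partial X$.
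\end{itemize}
There are no $J$-pieces. So let $X$ be a $j$-piece with $j<J$, and let $P:=X\cap Y_{j+1}$. Each component $X'$ of $X\setminus P$ is a $(j+1)$-piece. By induction and Lemma~\ref{Magnify}(b), $\osc(\Phi_{j+1},X')\leq4$. By Lemma~\ref{Restore}(a), and since $\Psi_j$ changes by at most 2 along each edge of $G[X]$,
\begin{equation}
\label{Small}
\osc(\Psi_j,X')\leq4\qquad\text{and}\qquad\osc(\Psi_j,\partial X'\cap P)\leq8.
\end{equation}

We first claim that $\osc(a_j,X)\leq10\ell+2$. If $P=\emptyset$, this follows from \eqref{Small}. Otherwise, since $X$ is connected, \eqref{Small} shows that any two vertices of $P$ are joined by a sequence of vertices of $P$ along which $a_j$ changes by at most 8 at each step. One colour is missing from $P$, so the values of $a_j$ on $P$ avoid a family of intervals of length 10 that recur with period $10\ell$. Thus $\osc(a_j,P)\leq10(\ell-1)$. Every value of $a_j$ on $X\setminus P$ is within 6 of a value on $P$, and the claim follows. In particular, $X$ is an $L$-cell of $\GG_j$, and $|\partial X|\leq M$ by Lemma~\ref{Magnify}(b).

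For $m\in\ZZ$, let $P_m:=\{v\in P:m\leq b_j(v)\leq m+9\}$. We now bound $|P_m|$. Let $S:=P_m\setminus Z_{j+1}$, and define $S^*$ with respect to $\FF_{j+1}$. The set $X\cup S^*$ is connected and disjoint from $Y_j$, and $a_j$ has oscillation at most $10\ell+58\leq L$ on it. On $T:=P_m\cup S^*$, the function $b_j$ has oscillation at most 65. So $T$ is an $L$-band of $\GG_j$. Since $S\subseteq Y_{j+1}$, Lemmas~\ref{Magnify}(a) and \ref{Restore}(b) give
\[|P_m|\leq|T\cap Z_{j+1}|+c_0L^2\sigma_{j+1}^2(S^*)\leq2c_0L^2M.\]

The sets $P_m\cup\partial X$, with $m$ in a sufficiently long finite range, form a path-decomposition of $H[P\cup\partial X]$ with bags of size at most $3c_0L^2M$. For each component $X'$ of $X\setminus P$, we have $\partial X'\subseteq P\cup\partial X$, so by \eqref{Small} one of these bags contains $\partial X'$. Join that bag to a bag containing $\partial X'$ in the tree-decomposition of $H[X'\cup\partial X']$ given by induction. Doing so for every $X'$ proves ($\star$).

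Finally, join the tree-decompositions for the 0-pieces in the same way to a new bag $Y_0\cap V(H)$. This gives the desired tree-decomposition of $H$.
\end{proof}

\subsection{Constructing Sweeps}

This subsection bounds the sweep-number of $K_t$-minor-free graphs and of disc graphs. The methods here are not new. The first bound is a variant of the eigenvalue bound of Kolbe and Spalding-Jamieson~\cite{KS26}. The use of the Local Lemma comes from Korhonen and Lokshtanov~\cite{KL24}, and the connectors are essentially those of Le and Spalding-Jamieson~\cite{LS26}. We give the details because we need a weighted and balanced statement. The following is a special case of the padded decomposition theorem of Conroy and Filtser~\cite[Theorem~1]{CF25}, whose proof does not use the Graph Minor Structure Theorem.

\begin{thm}[\cite{CF25}]
\label{Padded}
There is an absolute constant $c_1$ with the following property. Let $G$ be a connected $K_t$-minor-free graph with positive edge-lengths, and let $\Delta>0$. Then there is a random partition of $G$ into parts of diameter at most $\Delta$ in the metric of $G$, such that for each vertex $v$, the ball of radius $\Delta/(c_1\log t)$ about $v$ lies in one part with probability at least $0.99$.
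\end{thm}

\begin{lem}
\label{MinorSweep}
Every $K_t$-minor-free graph $G$ has $\sw(G)\in O(t^2\log^2t)$.
\end{lem}

\begin{proof}
Let $V:=V(G)$. By adding bridges, we may assume that $G$ is connected. Consider a weighting $w$, where we may assume that $w(V)=1$. If some vertex $x$ has $w(x)\geq\frac1{10}$, then the single separation $(\{x\},V)$ is a $w$-balanced sweep of energy 1. Now assume there is no such vertex.

A \defn{connector} consists of a vertex $x$, a set $B\subseteq V$ with $w(B)\geq\frac34$, and an $xv$-path $P_v$ for each $v\in B$. Its \defn{load} is the vector $(w(\{v\in B:y\in P_v\}):y\in V)$. Choose a random connector whose expected load $p$ minimises $\gamma:=p^2(V)$. So $p$ is the point closest to the origin in the convex hull of all loads, and every load has inner product at least $\gamma$ with $p$. That is, $\sum_{v\in B}w(v)\,p(V(P_v))\geq\gamma$ for every connector. Hence
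\begin{equation}
\label{Long}
\text{every connector has a path $P_v$ with $p(V(P_v))\geq\gamma$.}
\end{equation}

We now show that $1/\gamma\in O(t^2)$. Let $U$ be the set of vertices that lie in the random set $B$ with probability at least $\frac35$. Then $w(U)\geq\frac38$. Let $\pi$ be the distribution $w$ conditioned on $U$. For $u,v\in U$, sample the random connector conditioned on the event $u,v\in B$, which has probability at least $\frac15$, and let $Q_{uv}$ be a $uv$-path in $P_u\cup P_v$. If $u$ and $v$ are sampled independently from $\pi$, then $Q_{uv}$ contains a given vertex $y$ with probability at most $2\cdot5\cdot\frac83p(y)\leq27p(y)$. So two independent such paths intersect with probability at most $729\gamma$.

Let $H_0$ be a graph with maximum degree at most 3, at most $\frac32t^2$ edges, no isolated vertex, and a $K_t$ minor. (Replace each vertex of $K_t$ by a path on $t-1$ vertices.) Subdivide each edge of $H_0$ twice to obtain $H$. Map the vertices of $H$ to independent samples from $\pi$, and map each edge, with ends mapped to $u$ and $v$ say, to an independent sample of $Q_{uv}$. For each pair of disjoint edges of $H$, consider the event that their paths intersect. Each event has probability at most $729\gamma$, and shares random variables with at most $12|E(H)|\leq60t^2$ events, including itself.

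If $e\cdot729\gamma\cdot60t^2\leq1$, then by the Lov\'asz Local Lemma~\cite{EL75} there is an outcome in which no event occurs. For $z\in V(H_0)$, let $X_z$ be the union of the paths of the edges of $H$ incident with $z$. The subgraphs $X_z$ are connected and pairwise disjoint. For each edge $zz'$ of $H_0$, the path of its middle edge in $H$ intersects $X_z$ and $X_{z'}$, and avoids every other $X_{z''}$ and every other middle path. So $H_0$, and thus $K_t$, is a minor of $G$. This contradiction shows that $1/\gamma\in O(t^2)$.

Let $\sigma(v):=p(v)/\gamma+1/|V|$. Then $\sigma^2(V)\leq2/\gamma+2\in O(t^2)$. Give each edge $uv$ length $\sigma(u)+\sigma(v)$. Every set $B$ of diameter at most $\frac12$ has $w(B)<\frac34$. Indeed, otherwise $|B|\geq2$, and shortest paths from one vertex of $B$ form a connector with $\sigma(V(P_v))\leq\frac12$ for each $v\in B$, contrary to \eqref{Long}.

Apply Theorem~\ref{Padded} with $\Delta=\frac12$, and let $r:=1/(2c_1\log t)$. Call a vertex \defn{padded} if the ball of radius $r$ about it lies in one part. Fix an outcome in which the padded vertices have weight at least $0.99$. Since each part has weight less than $\frac34$, some union $W$ of parts has $\frac14\leq w(W)\leq\frac34$. Let $A$ be the set of padded vertices in $W$. So $w(A)\geq\frac1{10}$, and $\dist(v,A)\geq r$ for each $v\notin W$.

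Let $I_v$ be the image of the interval $[\dist(v,A)-\sigma(v),\,\dist(v,A)+\sigma(v)]$ under the map $s\mapsto\min\{1,\max\{0,s/r\}\}$. This is an interval model, with $0\in I_v$ for $v\in A$ and $1\in I_v$ for $v\notin W$. Its energy is at most $4\sigma^2(V)/r^2\in O(t^2\log^2t)$. The result follows from Lemma~\ref{Intervals}.
\end{proof}

Theorem~\ref{Main} and Lemma~\ref{MinorSweep} imply Theorem~\ref{MinorColouring}. The next proof is a standard argument for geometric separators; see Smith and Wormald~\cite{SW98}.

\begin{lem}
\label{DiscSweep}
The intersection graph of a finite family of closed discs with ply at most $k$ has sweep-number at most $47k$.
\end{lem}

\begin{proof}
Consider a weighting of total weight 1, and place the weight of each disc at its centre. Take a smallest closed axis-parallel square of weight at least $\frac1{10}$. We may assume it is $[-r,r]^2$. If $r=0$, then the discs centred at the origin form a balanced separator of order at most $k$, which is a sweep of energy at most $k$. Now assume that $r>0$. The square $[-2r,2r]^2$ is covered by nine squares of side less than $2r$, so it has weight less than $\frac9{10}$. Let $I_v$ be the image of the disc $v$ under $x\mapsto\min\{1,\max\{0,\|x\|/r-1\}\}$. This is a balanced interval model. If $|I_v|>0$, then $v$ intersects $[-2r,2r]^2$ and has diameter at least $r|I_v|$. So $v$ contains a disc of diameter $r|I_v|$ that lies in $[-3r,3r]^2$. Comparing areas gives $\frac\pi4r^2\sum_v|I_v|^2\leq36r^2k$. So the energy is at most $46k$, and the result follows from Lemma~\ref{Intervals}.
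\end{proof}

\subsection{From Colourings to Products}

\begin{lem}
\label{ColouringOrthogonal}
For every partition $\{V_1,V_2\}$ of a graph $G$,
\[\ttw(G)<\TwIntTw(G)\leq\tw(G[V_1])+\tw(G[V_2])+2.\]
\end{lem}

\begin{proof}
Let $(B_x)$ and $(C_y)$ be minimum-width tree-decompositions of $G[V_1]$ and $G[V_2]$. Then $(B_x\cup V_2)$ and $(C_y\cup V_1)$ are tree-decompositions of $G$, and $(B_x\cup V_2)\cap(C_y\cup V_1)=B_x\cup C_y$. This proves the second inequality. For the first, restrict one of two orthogonal tree-decompositions to each bag of the other.
\end{proof}

Theorem~\ref{MinorColouring} and Lemma~\ref{ColouringOrthogonal} imply Theorem~\ref{Orthogonal}. The complete-join construction in \cite[Section~3.1]{LNW} would now give $\twtw(G)\in O(t^2\log^2t)$. To reach the near-linear bound in Theorem~\ref{Product}, we spread each colour class over both factors. The next lemma does this, using the Helly property in the spirit of \cite{ISW}.

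\begin{lem}
\label{Blowup}
Let $d,k,m\in\NN$ with $d\leq k$, and let $h:=\ceil{2\log_2k}+4$. Let $G$ be a graph with $\tw(G)<k$, such that every non-empty minor of $G$ has average degree less than $d$. Then $G\subsetsim H\boxtimes K_m$ for some graph $H$ with $\tw(H)<2(d+h\ceil{k/m})$.
\end{lem}

\begin{proof}
Let $b:=d+h\ceil{k/m}$, and note that $d+hk<2^h$. Fix a tree-decomposition $(B_x:x\in V(T))$ of $G$ with bags of size at most $k$. For a connected set $D$, let $T_D$ be the subtree of $T$ formed by the nodes whose bags intersect $D$. We gradually assign the vertices of $G$ to parts of size at most $m$. A \defn{task} is a component $C$ of the set of unassigned vertices, such that $|N(C)|<2^h$ and $N(C)$ intersects at most $b$ parts. Initially, each component of $G$ is a task.

Consider a task $C$. Call a connected subset of $C$ \defn{rich} if it has at least $d$ neighbours in $N(C)$. If there are $p\geq1$ disjoint rich sets, then $G$ has a minor with $p+|N(C)|$ vertices and at least $pd$ edges, so $p<|N(C)|$. For any family of subtrees of a tree, the maximum number of disjoint members equals the minimum size of a hitting set. So there is a set $Q$ of fewer than $2^h$ nodes of $T$, whose bags together intersect $C$ and every rich set.

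Now perform $h$ rounds. In each round, consider each component $D$ of the unassigned vertices of $C$ for which $T_D$ contains a node of $Q$. Choose a node $x$ of $T_D$ such that each component of $T_D-x$ contains at most half of $Q\cap V(T_D)$. Divide $B_x\cap D$ into at most $\ceil{k/m}$ new parts, and say that $D$ is \defn{processed}. For each component $D'$ of $D\setminus B_x$, the tree $T_{D'}$ lies in a component of $T_D-x$.

After $h$ rounds, each remaining component $D'$ avoids all bags indexed by $Q$, and so is not rich. Thus $D'$ has fewer than $d$ neighbours in $N(C)$, and its other neighbours lie in at most $h$ sets of the form $B_x\cap D$. So $D'$ is a task, smaller than $C$. Continue until every vertex is assigned.

Let $H$ be obtained from $G$ by identifying each part to a vertex. Then $G\subsetsim H\boxtimes K_m$. The processed sets form a rooted forest under inclusion. Give each processed set $D$ the bag consisting of the parts that intersect $N(D)$ and the parts created when $D$ is processed. This bag has size at most $b+h\ceil{k/m}\leq2b$. A part in the bag of $D$ is either created at $D$ or lies in the bag of the parent of $D$. Both ends of each edge of $H$ lie in the bag at which the later one is created. Joining the roots therefore gives a tree-decomposition of $H$.
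\end{proof}

\begin{proof}[Proof of Theorem~\ref{Product}]
Let $G$ be $K_t$-minor-free. By the theorem of Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84}, every minor of $G$ has average degree less than some integer $d\in O(t\sqrt{\log t})$. By Theorem~\ref{MinorColouring}, $G$ has a partition $\{V_1,V_2\}$ with $\tw(G[V_i])<k$, where $d\leq k\in O(t^2\log^2t)$. Apply Lemma~\ref{Blowup} with $m:=\ceil{\sqrt{hk}}\in O(t\log^{3/2}t)$. We obtain $G[V_i]\subsetsim F_i\boxtimes K_m$, where $\tw(F_i)\in O(t\log^{3/2}t)$.

Let $H_1$ be obtained from $F_1$ by adding dominant vertices $a_1,\dots,a_m$. Let $H_2$ be obtained from $F_2$ by adding dominant vertices $b_1,\dots,b_m$. So $\tw(H_i)\leq\tw(F_i)+m$. Map each vertex $(x,i)$ of $F_1\boxtimes K_m$ to $(x,b_i)$, and each vertex $(y,j)$ of $F_2\boxtimes K_m$ to $(a_j,y)$. This embeds the two graphs disjointly in $H_1\boxtimes H_2$, with every vertex of one adjacent to every vertex of the other. Hence $G\subsetsim H_1\boxtimes H_2$.
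\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

The linear dependence on $\sw(G)$ in Theorem~\ref{Main} is best possible, since $\sw(K_n)\leq n$ and every 2-colouring of $K_n$ has a colour class of treewidth at least $\frac n2-1$. Theorem~\ref{Product} is tight up to a factor of $O(\log^{3/2}t)$ by the lower bound $t-5$ from \cite{LNW}. Using random regular graphs, Liu, Norin and Wood~\cite[Section~4.7]{LNW} also found $K_t$-minor-free graphs with $\ttw(G)\in\Omega(t^2)$. Applying Lemma~\ref{ColouringOrthogonal} and Theorem~\ref{Main} to these graphs gives:

\begin{prop}
\label{Lower}
There are $K_t$-minor-free graphs $G$ such that every 2-colouring of $G$ has a colour class of treewidth $\Omega(t^2)$, and $\sw(G)\in\Omega(t^2)$.
\end{prop}

So Theorems~\ref{MinorColouring} and \ref{Orthogonal} are tight up to a factor of $O(\log^2t)$. We have not removed this factor, so the exact form of the question in \cite{LNW}, whether $\ttw(G)\in O(t^2)$, is not settled here. The factor enters only through Theorem~\ref{Padded}, and a positive answer to the following problem would remove it.

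\begin{open}
Do $K_t$-minor-free graphs have sweep-number $O(t^2)$?
\end{open}

This would strengthen the $O(t\sqrt n)$ separator theorem recently proved by Lin~\cite{Lin26} and by Conroy, Le and Spalding-Jamieson~\cite{CLS26}. Our last question concerns the number of colours.

\begin{open}
Does Theorem~\ref{Main} hold with $\ell^{20}$ replaced by $\ell$?
\end{open}

\end{document}
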